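\documentclass[leqno,12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}
\numberwithin{equation}{section}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\e{{\mathbb E}}
\def\p{{\mathbb P}}
\def\P{{\bf P}}
\def\E{{\bf E}}
\def\Q{{\bf Q}}
\def\O{{\mathcal O}}
\def\oo{{\mathfrak o}}
\def\Ex{{\mathcal E}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{condition}{Assumption}

\title{\bf Critical branching random walk in random environment: sharp Kolmogorov and Yaglom asymptotics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a branching random walk on $\Z^d$ whose sites carry i.i.d.\ critical offspring laws. The quenched Kolmogorov estimate and Yaglom theorem are shown to hold as soon as the averaged offspring variance is finite and positive. Under a third moment condition, we identify the next order in both results, in every dimension. In particular, the annealed survival probability has a correction $Cn^{-3/2}$ in dimension one, with an explicit $C>0$, which proves a conjecture of Engl\"ander and Sieben. We also obtain the exact asymptotics of the Wasserstein distance in the quenched Yaglom theorem.
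\end{abstract}

\section{Introduction: Model and results}

\subsection{Branching random walk in an i.i.d.\ environment}

The environment is a family $\omega=(\mu_x)_{x\in\Z^d}$ of i.i.d.\ random probability measures on $\N=\{0,1,2,\dots\}$, with law $\P$ and expectation $\E$. Given $\omega$, a particle at $x$ lives for one unit of time. It then leaves a number of children with law $\mu_x$, and each child is placed at a uniformly chosen neighbour of $x$. All these choices are independent. Let $\p^\omega_x$ and $\e^\omega_x$ be the quenched law and expectation for one ancestor at $x$, and let $\p=\P\otimes\p_0^\omega$ be the annealed law. We write $Z_n$ for the size of generation $n$, and
\[
p_n(x):=\p_x^\omega(Z_n\ge1).
\]
The main example is the \emph{percolation model}, in which $\mu_x$ equals a fixed law $\mu_\circ$ with probability $p\in(0,1)$ and a fixed law $\mu_\bullet$ otherwise.

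Engl\"ander and Sieben \cite{ES} introduced the case $\mu_\circ=\frac12(\delta_0+\delta_2)$, $\mu_\bullet=\delta_1$. From simulations, they conjectured that in dimension one
\begin{equation}\label{ESconj}
\p(Z_n\ge1)=\frac2{pn}+\frac{C+o(1)}{n^{3/2}}\quad\text{for some }C>0;
\end{equation}
see Conjecture 6.1 of \cite{ES}, restated in \cite{CGZ}. (Their particles jump before branching. This replaces $p_n(0)$ by the average of $p_n$ over the neighbours of $0$, and leaves the annealed probability unchanged.) For the same laws, Engl\"ander and Peres \cite{EP} proved that $p_n(0)\sim2/(pn)$ a.s., and asked for a quenched Yaglom theorem. The work closest to ours is that of Chen, Gu and Zhao \cite{CGZ}. They proved the quenched Kolmogorov estimate and Yaglom theorem for the percolation model with two critical laws of finite variance. Their results give no rate of convergence and leave \eqref{ESconj} open.

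More is known when space plays no role. For a critical Galton--Watson process with three moments, a correction of order $n^{-2}\log n$ to the survival probability is classical (see the survey \cite{VZ}). Pek\"oz and R\"ollin \cite{PR} bounded the Wasserstein distance in Yaglom's theorem by $C\log n/n$, and Cardona-Tob\'on, Jaramillo and Palau \cite{CJP} obtained upper bounds for environments varying in time. Gaussian fluctuations around homogenised semilinear equations, similar to those in Theorem \ref{thm:quenched}-(2), appear for instance in \cite{HP}.

\subsection{Main results}

Set
\[
a(x):=\sum_k\binom k2\mu_x(k),\qquad b(x):=\sum_k\binom k3\mu_x(k),\qquad \bar a:=\E[a(0)].
\]
The following assumption is in force throughout the paper.

\begin{condition}\label{A1}
\begin{enumerate}
\item \textbf{Criticality:} $\sum_kk\mu_0(k)=1$, $\P$-a.s.
\item \textbf{Non-degeneracy:} $\P(\mu_0=\delta_1)<1$.
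\end{enumerate}
\end{condition}

Thus $2a(x)$ is the variance of $\mu_x$, and $\bar a\in(0,\infty]$. Our first theorem extends Theorems 1.3 and 1.4 of \cite{CGZ} to all i.i.d.\ environments. It shows that $\bar a<\infty$ is necessary and sufficient for the survival probability to be of order $1/n$.

\begin{thm}\label{thm:first}
For $\P$-a.e.\ $\omega$ and every $x\in\Z^d$, we have $np_n(x)\to1/\bar a$, where $1/\infty=0$. If $\bar a<\infty$, then also
\[
\p_x^\omega(Z_n>t\bar an\mid Z_n\ge1)\longrightarrow e^{-t},\qquad\forall t\ge0.
\]
If $a(0)$ is a bounded random variable, both limits are uniform in $|x|_1\le n^B$, for every fixed $B$.
\end{thm}

For the next order we need one more moment.

\begin{condition}\label{A2}
\textbf{Third moment:} $b(0)$ is a bounded random variable.
\end{condition}

Then $a(0)$ is bounded too. Put $\bar b:=\E[b(0)]$ and $\tau^2:=\operatorname{Var}(a(0))$. In the percolation model, Assumption \ref{A2} just says that both laws have a third moment. If their variances are $\sigma_\circ^2$ and $\sigma_\bullet^2$, then
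\[
2\bar a=p\sigma_\circ^2+(1-p)\sigma_\bullet^2,\qquad4\tau^2=p(1-p)(\sigma_\circ^2-\sigma_\bullet^2)^2.
\]
Let $(S_n)$ be the simple random walk, with law $\Q_x$ and transition operator $P$. Define
\[
r_j:=\Q_0(S_j=0),\qquad G:=\sum_{j\ge0}r_j,\qquad A_n:=\sum_{j=0}^{n-1}P^ja .
\]
There are three regimes. In each of them we define a sequence $h_n$, the sums $H_n:=\sum_{k=1}^nh_k^2/k$, and a constant $\gamma$:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
&&h_n^2&H_n\sim&\gamma\\\hline
\text{(I)}&d=1,\ \tau>0&\sqrt n&2\sqrt n&4(\sqrt2-1)\tau^2/\sqrt\pi\\
\text{(II)}&d=2,\ \tau>0&\log(n+1)&\frac12(\log n)^2&2\tau^2/\pi\\
\text{(III)}&d\ge3\text{ or }\tau=0&1&\log n&2(G-1)\tau^2+\bar b-\bar a^2
\end{array}
\]
The term $2(G-1)\tau^2$ is omitted when $\tau=0$.

\begin{thm}\label{thm:annealed}
Under Assumption \ref{A2},
\[
\p(Z_n\ge1)=\frac1{\bar an}+\frac1{\bar a^3}\times
\begin{cases}
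\Big(\dfrac{4(5\sqrt2-4)}{3\sqrt\pi}\,\tau^2+o(1)\Big)\dfrac1{n^{3/2}}&\text{in regime (I)},\\[2ex]
\Big(\dfrac{\tau^2}\pi+o(1)\Big)\dfrac{(\log n)^2}{n^2}&\text{in regime (II)},\\[2ex]
(\gamma+o(1))\dfrac{\log n}{n^2}&\text{in regime (III)}.
\end{cases}
\]
In particular, the conjecture \eqref{ESconj} is true, with
\[
C=\frac{8(5\sqrt2-4)}{3\sqrt\pi}\cdot\frac{1-p}{p^2}.
\]
\end{thm}

We turn to the quenched behaviour, and write $p_n=p_n(0)$, $A_n=A_n(0)$. Let $\mathcal N$ be a standard Gaussian variable. For $d\le3$, set
\[
\upsilon_d:=\Big(\frac d{2\pi}\Big)^{d/2}\int_0^1\!\!\int_0^1\frac{ds\,dt}{(s+t)^{d/2}},\qquad\text{so that}\quad\upsilon_1=\frac{4(2-\sqrt2)}{3\sqrt\pi}.
\]

\begin{thm}\label{thm:quenched}
Under Assumption \ref{A2}, the following hold.
\begin{enumerate}
\item[\textbf{(1)}] In regimes (II) and (III), $\P$-a.s., $1/p_n=A_n-(\gamma/\bar a+o(1))H_n$.
\item[\textbf{(2)}] If $d\le3$ and $\tau>0$, then $n^{1+d/4}\big(p_n-\frac1{\bar an}\big)$ converges in law to $\tau\sqrt{\upsilon_d}\,\bar a^{-2}\mathcal N$.
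\item[\textbf{(3)}] If $d\ge4$ or $\tau=0$, then $\P$-a.s., $p_n=\frac1{\bar an}+\big(\frac\gamma{\bar a^3}+o(1)\big)\frac{\log n}{n^2}$.
\end{enumerate}
\end{thm}

The last theorem is the sharp form of the quenched Yaglom theorem. Let $w_n$ be the law of $Z_n$ under $\p_0^\omega(\cdot\mid Z_n\ge1)$; its mean is $1/p_n$. Let $\Ex_T$ be the exponential law with mean $T$, and let $d_W$ be the Wasserstein distance of order one. Then
\[
\Delta_n:=p_n\,d_W(w_n,\Ex_{1/p_n})\qquad\text{and}\qquad\widetilde\Delta_n:=\frac1{\bar an}\,d_W(w_n,\Ex_{\bar an})
\]
are the distances to $\Ex_1$ of the conditioned population, divided respectively by its quenched mean and by $\bar an$.

\begin{thm}\label{thm:Yaglom}
Under Assumption \ref{A2}, the following hold.
\begin{enumerate}
\item[\textbf{(1)}] In regimes (II) and (III), $\P$-a.s.,
\[
\Delta_n=\Big(\frac{2|\gamma|}{e\,\bar a^2}+o(1)\Big)\frac{H_n}n .
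\]
\item[\textbf{(2)}] In regime (I), $\sqrt n\,\Delta_n$ converges in law, with all moments, to $\tau^2\bar a^{-2}\mathcal X$. Here $\mathcal X$ is the a.s.\ positive functional of white noise defined in \eqref{defX}, which does not depend on $\P$.
\item[\textbf{(3)}] If $d\le3$ and $\tau>0$, then $n^{d/4}\widetilde\Delta_n$ converges in law to $\tau\sqrt{\upsilon_d}\,\bar a^{-1}|\mathcal N|$. Otherwise, $\P$-a.s., $\widetilde\Delta_n=(|\gamma|\bar a^{-2}+o(1))\log n/n$.
\end{enumerate}
\end{thm}

Theorem \ref{thm:Yaglom} covers deterministic environments, so it also gives the exact constant in the Galton--Watson rate of \cite{PR}. One case remains incomplete: $\gamma$ may vanish in regime (III), and then the statements involving $\gamma$ are only upper bounds.

Let us describe the method. We write a recursion for $1/p_n$ by means of the shape function, a classical tool for which we follow Kersting \cite{Ke}. A first estimate comes from a change of measure on one path. It is an analytic form of the leftmost-spine argument of \cite{LPP,EP,CGZ}. The smoothing effect of $P$ then improves this estimate until the second order term can be read off. For the Yaglom theorem we compare a law with its equilibrium transform, as in \cite{PR,CGZ}, but we use no coupling. Instead, we exhibit a signed measure that measures the discrepancy and solves an exact \emph{linear} recursion.

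Section \ref{prel} contains the preliminaries, and Section \ref{first} proves Theorem \ref{thm:first}. Theorems \ref{thm:annealed} and \ref{thm:quenched} are proved in Section \ref{second}, and Theorem \ref{thm:Yaglom} in Section \ref{yag}. The technical lemmas are proved in Section \ref{lems}.

Constants $c,C,C_q$ may depend on $d$ and $\P$, and may change from line to line. We use $\Q_x[\cdot]$ for expectation under $\Q_x$, and $\|\cdot\|_q$ for the norm of $L^q(\P)$. We write $X_n=\O(\varepsilon_n)$ if $\|X_n\|_q\le C_q\varepsilon_n$ for all $n\ge1$ and \emph{every} $q<\infty$. We write $X_n=\oo(\varepsilon_n)$ if $\|X_n\|_q=o(\varepsilon_n)$ for every $q<\infty$. By H\"older's inequality, such bounds can be multiplied.

\section{Preliminaries}\label{prel}

\subsection{Stationary fields}

A field $X=(X(x))_{x\in\Z^d}$, with values in a normed space, is \emph{stationary} if $X(x)$ is $X(0)$ evaluated in the environment shifted by $x$. It has \emph{finite range} if $X(0)$ depends on finitely many $\mu_y$. Norms and expectations of a stationary field are those of $X(0)$, so $P$ contracts every $\|\cdot\|_q$. Define
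\begin{gather*}
|\nabla f|(x):=\max_{y,z\sim x}|f(y)-f(z)|,\\
\Gamma(f,g)(x):=(P(fg)-Pf\,Pg)(x)=\frac1{2(2d)^2}\sum_{y,z\sim x}(f(y)-f(z))(g(y)-g(z)).
\end{gather*}

\begin{lem}\label{smooth}
For a stationary field $X$ and $q\ge1$, we have $\big\||\nabla P^jX|\big\|_q\le C(j+1)^{-1/2}\|X\|_q$. Consequently, if $(X_n)$ are stationary fields, $X_0$ is constant and $\theta>0$, then
\begin{equation}\label{duhamel}
X_n-PX_{n-1}=\O(n^{\theta-1})\quad\Longrightarrow\quad|\nabla X_n|=\O(n^{\theta-1/2}).
\end{equation}
\end{lem}

Both second order expansions will be governed by the field
\begin{equation}\label{defc}
c_n:=\Gamma(A_n,A_n)+b-a^2 .
\end{equation}

\begin{lem}\label{lemA}
Let Assumption \ref{A2} hold, and put $V_n:=\sum_{0\le i,j<n}r_{i+j}$.
\begin{enumerate}
\item[\textbf{(1)}] $V_n\sim\upsilon_dn^{2-d/2}$ for $d\le3$, and $V_n\le C\log(n+1)$ for $d\ge4$. Moreover, $\operatorname{Var}(A_n)=\tau^2V_n$ and $A_n-\bar an=\O(\tau\sqrt{V_n})$.
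\item[\textbf{(2)}] $|\nabla A_n|=\O(h_n)$, $c_n=\O(h_n^2)$ and $\E[c_n]=(\gamma+o(1))h_n^2$.
\item[\textbf{(3)}] If $d\le3$ and $\tau>0$, then $n^{d/4-1}(A_n-\bar an)$ converges in law to $\tau\sqrt{\upsilon_d}\,\mathcal N$. Otherwise, $A_n-\bar an=o(\log n)$, $\P$-a.s.
\end{enumerate}
\end{lem}

The next lemma turns estimates in mean into almost sure ones. We call a sequence of real stationary fields $(X_n)$ \emph{local} if $X_n(0)$ changes by at most a constant $C$ when $\omega$ is modified outside the ball $\{|y|_1\le\sqrt n\log n\}$. Here only critical laws obeying the bound of Assumption \ref{A2} are allowed.

\begin{lem}\label{almostsure}
In regime (II) or (III), let $(X_n)$ be local, with $X_n=\O(H_n)$. Suppose that $X_{n+1}\le PX_n+Y_n$ for stationary fields $Y_n=\O(h_n^2/n)$. Then $\P$-a.s.,
\[
\limsup_{n\to\infty}\frac{X_n(0)}{H_n}\le\limsup_{n\to\infty}\frac{\E[X_n]}{H_n}.
\]
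\end{lem}

These three lemmas are proved in Section \ref{lems}.

\subsection{Random walk in random scenery}

We shall often use the following consequence of Hoeffding's inequality. If $\xi_y$ are independent, centred and bounded by $M$, then
\begin{equation}\label{hoeff}
\Big\|\sum_y\ell_y\xi_y\Big\|_q\le C_qM\Big(\sum_y\ell_y^2\Big)^{1/2}\quad\text{for all real coefficients }(\ell_y).
\end{equation}
The exponent in the next lemma is that of Kesten and Spitzer \cite{KS}.

\begin{lem}\label{RWRS}
Let $X$ be a bounded real stationary field of finite range. For every $q<\infty$, the norm of $\sum_{j<n}(X(S_j)-\E[X])$ in $L^q(\P\otimes\Q_0)$ is at most $C_{q,X}\,n^{3/4}$.
\end{lem}

\begin{proof}
Let $\ell_y=\#\{j<n:S_j=y\}$. Split $\Z^d$ into finitely many cosets on each of which $X$ is i.i.d. By \eqref{hoeff}, it suffices to bound every $L^m$ norm of $\sum_y\ell_y^2$ by $C_mn^{3/2}$. We have $\sum_y\ell_y^2\le2\sum_{i<n}\#\{j\in[i,i+n):S_j=S_i\}$, and each term has the law of $\ell_0$. The Markov property gives $\Q_0[\ell_0^m]\le m!\,(\sum_{j<n}r_j)^m\le C_mn^{m/2}$. Minkowski's inequality concludes.
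\end{proof}

\subsection{The shape function and a change of measure}

Let $\widetilde\mu_x(j):=\sum_{k>j}\mu_x(k)$. This is a probability law on $\N$, with mean $a(x)$ and with $\sum_j\binom j2\widetilde\mu_x(j)=b(x)$. For $t\in(0,1]$, set
\[
\psi_x(t):=\sum_j\widetilde\mu_x(j)(1-t)^j=\frac1t\Big(1-\sum_k\mu_x(k)(1-t)^k\Big),\qquad\phi_x(t):=\frac{1-\psi_x(t)}{t\psi_x(t)}.
\]
Up to the change of variable $t\mapsto1-t$, $\phi_x$ is the shape function of \cite{Ke}. We include the proof of the standard bounds that we need.

\begin{lem}\label{shape}
We have $\mu_x(0)\le\phi_x(t)\le2a(x)$, and $\phi_x(t)\to a(x)$ as $t\downarrow0$. Under Assumption \ref{A2},
\begin{equation}\label{taylor}
\phi_x(t)=a(x)+\big(a(x)^2-b(x)+\varepsilon_x(t)\big)t,\qquad|\varepsilon_x(t)|\le C,\qquad\lim_{t\downarrow0}\varepsilon_x(t)=0.
\end{equation}
\end{lem}

\begin{proof}
Drop the index $x$. By convexity of $\psi$, as $t$ decreases from $1$ to $0$, the ratio $(1-\psi(t))/t$ increases from $\mu(0)$ to $a$. Since $\psi\le1$ and $\psi(0+)=1$, this gives the lower bound and the limit. If $N$ has law $\mu$, then $t\psi(t)$ is the probability that a $\mathrm{Binomial}(N,t)$ variable is positive. That variable has mean $t$ and second moment $t+2at^2$. Hence $1/\psi\le1+2at$ by the Cauchy--Schwarz inequality, that is, $\phi\le2a$. Finally,
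\[
\phi-a=\frac{at(1-\psi)-(\psi-1+at)}{t\psi}.
\]
Here $(1-\psi)/t$ lies in $[0,a]$ and tends to $a$, while $(\psi-1+at)/t^2$ lies in $[0,b]$ and tends to $b$. This proves \eqref{taylor}.
\end{proof}

Fix $s\in[0,1)$, and define
\[
u_n(x):=1-\e_x^\omega[s^{Z_n}],\qquad v_n:=1/u_n,\qquad\Phi_n(x):=\phi_x(Pu_n(x)).
\]
We write $u_n(x;s)$ and $v_n(x;s)$ when $s$ matters. Note that $0<u_n\le p_n$, with $u_n=p_n$ for $s=0$. The branching property gives
\begin{equation}\label{rec}
u_{n+1}(x)=\psi_x(Pu_n(x))\,Pu_n(x),\qquad\text{that is,}\qquad v_{n+1}=\frac1{Pu_n}+\Phi_n .
\end{equation}
By Jensen's inequality, $1/Pu_n\le Pv_n$. Therefore
\begin{equation}\label{upper}
0\le v_n-\frac1{1-s}\le\sum_{k<n}P^{n-1-k}\Phi_k\le2A_n .
\end{equation}

\begin{lem}\label{tilt}
For all $\omega,x,s,n$, there is a probability law $\widetilde\Q_x$ on paths of length $n$ such that
\[
v_n(x)=\frac1{1-s}+\widetilde\Q_x\Big[\sum_{j<n}\Phi_{n-1-j}(S_j)\Big]\qquad\text{and}\qquad\frac{d\widetilde\Q_x}{d\Q_x}\le(1-s)v_n(x).
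\]
\end{lem}

\begin{proof}
Start the path at $x$. At time $j$, with $k=n-1-j$, let it move from $y$ to $z\sim y$ with probability $u_k(z)/(2d\,Pu_k(y))$. The mean of $v_k(z)$ under this kernel is $1/Pu_k(y)$, so the identity follows by iterating \eqref{rec}. The density equals
\[
\prod_{j<n}\frac{u_{n-1-j}(S_{j+1})}{Pu_{n-1-j}(S_j)}=\frac{1-s}{u_n(x)}\prod_{j<n}\frac{u_{n-j}(S_j)}{Pu_{n-1-j}(S_j)},
\]
and each factor of the last product is at most $1$ by \eqref{rec}.
\end{proof}

\section{First order asymptotics: proof of Theorem \ref{thm:first}}\label{first}

Put $U_n(x;s):=v_n(x;s)-1/(1-s)$. We show that $\P$-a.s., for every $x$,
\begin{equation}\label{LLN}
U_n(x;s)/n\longrightarrow\bar a\qquad\text{uniformly in }s\in[0,1),
\end{equation}
and that the convergence is also uniform in $|x|_1\le n^B$ when $a$ is bounded. Taking $s=0$ gives the Kolmogorov estimate. If $\bar a<\infty$, we also take $s=e^{-\lambda/(\bar an)}$ with $\lambda>0$, and get
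\[
\e_x^\omega[s^{Z_n}\mid Z_n\ge1]=1-\frac{v_n(x;0)}{v_n(x;s)}\longrightarrow1-\frac1{\lambda^{-1}+1}=\frac1{1+\lambda}.
\]
This gives the Yaglom theorem. Its uniform version follows by working along an arbitrary sequence $|x_n|_1\le n^B$.

\paragraph{Lower bound.} Let $X\ge0$ be a bounded stationary field of finite range, and suppose that $\Phi_k\ge X$ for all $k\ge K$ and all $s$. For $0<\alpha<\E[X]$, set
\[
B_n(x):=\Q_x\Big(\sum_{j<n-K}X(S_j)<\alpha n\Big).
\]
By Lemma \ref{RWRS}, $\E[B_n]$ decays faster than any power of $n$. The density in Lemma \ref{tilt} is at most $1+U_n$, so $U_n\ge\alpha n(1-(1+U_n)B_n)$. Equivalently,
\begin{equation}\label{lower}
U_n\ge\alpha n\,\frac{1-B_n}{1+\alpha nB_n}.
\end{equation}
By the Borel--Cantelli lemma, a.s.\ $\max_{|x|_1\le n^B}B_n(x)\le n^{-2}$ for large $n$. Hence $\liminf U_n/n\ge\E[X]$, uniformly in $s$ and in $|x|_1\le n^B$.

We first apply this to $X(x)=\mu_x(0)$ and $K=0$. This is allowed by Lemma \ref{shape}, and $\E[X]>0$ by Assumption \ref{A1}. We obtain $p_n\to0$ a.s. Next, let $X_K^-(x)$ and $X_K^+(x)$ be the infimum and the supremum of $\phi_x$ over $(0,Pp_K(x)]$. These fields have finite range, and they converge monotonically to $a$ as $K\to\infty$. Since $u_k\le p_K$ for $k\ge K$, we have $X_K^-\le\Phi_k\le X_K^+$ for such $k$. Taking $X=X_K^-\wedge K$ and letting $K\to\infty$ proves the lower bound in \eqref{LLN}, also when $\bar a=\infty$.

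\paragraph{Upper bound.} Assume $\bar a<\infty$. By \eqref{upper},
\[
U_n\le\sum_{j<n}P^jX_K^++2(A_n-A_{n-K}).
\]
On the space of environments, $P$ is a Markov operator which preserves $\P$, and its invariant functions are constant. Hopf's ergodic theorem \cite[Chapter 1]{Kr} thus gives $\frac1n\sum_{j<n}P^jX\to\E[X]$ a.s., for every integrable stationary $X$. We apply it to $X_K^+$ and to $a$, and find that $\limsup\sup_sU_n/n\le\E[X_K^+]$. As $X_K^+\le2a$, the right side tends to $\bar a$. When $a$ is bounded, Lemma \ref{RWRS} and the Borel--Cantelli lemma replace the ergodic theorem and give uniformity in $|x|_1\le n^B$. \qed

\section{Second order Kolmogorov estimates: proof of Theorems \ref{thm:annealed} and \ref{thm:quenched}}\label{second}

From now on Assumption \ref{A2} holds and $s=0$, so that $v_n=1/p_n$. By \eqref{upper}, $v_n\le Cn$ for $n\ge1$. Set
\[
T_n:=1+A_n,\qquad D_n:=T_n-v_n,\qquad Y_n:=D_{n+1}-PD_n .
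\]
Then $D_0=0$ and $|Y_0|\le C$. Since $T_{n+1}=a+PT_n$, \eqref{rec} gives
\begin{equation}\label{Yn}
Y_n=Pv_n-\frac1{Pp_n}+a-\Phi_n=\frac1{2(2d)^2}\sum_{y,z\sim\,\cdot}(v_n(y)-v_n(z))^2\,\frac{p_n(y)p_n(z)}{Pp_n}+a-\Phi_n .
\end{equation}
In particular, by \eqref{taylor},
\begin{equation}\label{Ybd}
|Y_n|\le(|\nabla v_n|^2+C)\,Pp_n .
\end{equation}

\subsection{Expansion of the conditional mean}

\begin{prop}\label{propD}
We have $p_n=\O(1/n)$ and $Y_n=c_n/(\bar an)+\oo(h_n^2/n)$. Consequently, with $C_{n,k}:=P^{n-1-k}c_k$,
\begin{equation}\label{Dexp}
D_n=\sum_{k=1}^{n-1}\frac{C_{n,k}}{\bar ak}+\oo(H_n)=\O(H_n),\qquad\E[D_n]=\Big(\frac\gamma{\bar a}+o(1)\Big)H_n .
\end{equation}
\end{prop}

\begin{proof}
\textbf{Step 1: a rough estimate.} Use \eqref{lower} with $X(x)=\mu_x(0)$ and $K=0$. It gives $v_n\ge\alpha n/3$ on $\{B_n\le1/(2n)\}$. The complement has probability smaller than any power of $n$, and $p_n\le1$. Hence $p_n=\O(1/n)$.

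Let $W:=\sum_{j<n}(\Phi_{n-1-j}(S_j)-\bar a)$. We have $|\Phi_k-a|\le CPp_k$. So, by Lemma \ref{RWRS}, the norm of $W$ in $L^q(\P\otimes\Q_0)$ is at most $C_qn^{3/4}$. By Lemma \ref{tilt} and Jensen's inequality,
\[
|v_n(0)-1-\bar an|^q\le\widetilde\Q_0[|W|^q]\le Cn\,\Q_0[|W|^q].
\]
Taking $q\ge20$, we obtain
\begin{equation}\label{rough}
v_n-\bar an=\O(n^{4/5}),\qquad p_n-\frac1{\bar an}=\O(n^{-6/5}).
\end{equation}

\textbf{Step 2: a first gradient bound.} By \eqref{rec}, $0\le Pp_k-p_{k+1}\le a(Pp_k)^2=\O(k^{-2})$. For $l=\lfloor n^{4/5}/2\rfloor$, write
\[
p_n=P^lp_{n-l}+\sum_{j<l}P^j(p_{n-j}-Pp_{n-j-1}).
\]
Constants have no gradient, so Lemma \ref{smooth} and \eqref{rough} give
\[
|\nabla p_n|=\O\big((l+1)^{-1/2}n^{-6/5}+l^{1/2}n^{-2}\big)=\O(n^{-8/5}).
\]
As $v_n\le Cn$, it follows that $|\nabla v_n|=\O(n^{2/5})$.

\textbf{Step 3: bootstrap.} Suppose that $|\nabla v_n|=\O(n^\theta)$ for some $\theta>0$. Then $Y_n=\O(n^{2\theta-1})$ by \eqref{Ybd}. By \eqref{duhamel} and Lemma \ref{lemA},
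\[
|\nabla D_n|=\O(n^{2\theta-1/2}),\qquad|\nabla v_n|=\O(h_n+n^{2\theta-1/2}).
\]
Recall that $h_n\le Cn^{1/4}$. Starting from $\theta=2/5$, we may next take $\theta=3/10$. We may then take $\theta=1/4$ in regime (I), and $\theta=1/10$ in the other regimes. In all cases we arrive at
\begin{equation}\label{gradD}
|\nabla(v_n-A_n)|=|\nabla D_n|=\O(h_nn^{-1/4}).
\end{equation}

\textbf{Step 4: identification.} By \eqref{rough} and the bound $1/Pp_n\le Cn$, the ratio $p_n(y)p_n(z)/Pp_n$ in \eqref{Yn} is $(1+\O(n^{-1/5}))/(\bar an)$. Together with \eqref{gradD}, this shows that the term of \eqref{Yn} containing the double sum equals
\[
\frac{\Gamma(A_n,A_n)}{\bar an}+\O(h_n^2n^{-6/5}).
\]
Since $Pp_n\to0$ a.s., \eqref{taylor} and bounded convergence give $a-\Phi_n=(b-a^2)/(\bar an)+\oo(1/n)$. This proves the expansion of $Y_n$. Finally, \eqref{Dexp} follows from $D_n=\sum_{k<n}P^{n-1-k}Y_k$ and Lemma \ref{lemA}-(2).
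\end{proof}

\subsection{Annealed and quenched consequences}

Put $m=\bar an$ and $W_n:=v_n-m=(A_n-m)+1-D_n$. By Lemma \ref{lemA}, $\tau^2V_n\le CnH_n$ in every regime. Hence $W_n=\O(\sqrt{nH_n})$. We use the identity
\begin{equation}\label{geom}
p_n=\frac1m-\frac{W_n}{m^2}+\frac{W_n^2}{m^3}-\frac{W_n^3\,p_n}{m^3}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:annealed}]
Since $H_n=o(n)$, the last term of \eqref{geom} is $\oo(H_n/n^2)$, and $\E[W_n^2]=\tau^2V_n+o(nH_n)$. Also $\E[W_n]=1-\E[D_n]$. By \eqref{Dexp},
\[
\p(Z_n\ge1)=\E[p_n]=\frac1{\bar an}+\frac{\gamma H_n+\tau^2V_n/n+o(H_n)}{\bar a^3n^2}.
\]
In regimes (II) and (III), $\tau^2V_n/n$ is bounded, hence negligible. In regime (I), the numerator is equivalent to
\[
\Big(\frac{8(\sqrt2-1)}{\sqrt\pi}+\frac{4(2-\sqrt2)}{3\sqrt\pi}\Big)\tau^2\sqrt n=\frac{4(5\sqrt2-4)}{3\sqrt\pi}\,\tau^2\sqrt n .
\]
For the model of \cite{ES}, we have $\bar a=p/2$ and $\tau^2=p(1-p)/4$. This gives the value of $C$.
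\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:quenched}]
The sequence $(D_n)$ is local, by the deterministic Lemma \ref{locality} below. In regimes (II) and (III), we apply Lemma \ref{almostsure} to $D_n$ and to $-D_n$, and obtain
\begin{equation}\label{Das}
D_n=(\gamma/\bar a+o(1))H_n,\qquad\P\text{-a.s.}
\end{equation}
This is (1). Part (3) follows from (1) and Lemma \ref{lemA}-(3). For (2), \eqref{geom} gives $m^2(p_n-1/m)=-(A_n-m)+\O(H_n)$. Since $H_n=o(n^{1-d/4})$ for $d\le3$, Lemma \ref{lemA}-(3) concludes.
\end{proof}

\section{Sharp quenched Yaglom theorem: proof of Theorem \ref{thm:Yaglom}}\label{yag}

We work with finite signed measures on $[0,\infty)$ having a first moment. Convolution is written as a product, and $1$ stands for $\delta_0$. Let $|\eta|_{TV}$ be the total mass of $|\eta|$. When $\eta$ has mass zero, set
\[
|\eta|_W:=\int_0^\infty|\eta((t,\infty))|\,dt,\qquad\text{so that}\qquad|\eta\eta'|_W\le|\eta|_W|\eta'|_{TV}.
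\]
For probability laws, $d_W(\nu,\nu')=|\nu-\nu'|_W$. Unless stated otherwise, $\O$, $\oo$ and $|\nabla\cdot|$ refer to the norm $|\cdot|_W$ when applied to measures.

For $T>0$, let $L_T:=(\Ex_T-1)/T$. Its Laplace transform is $-1/(\lambda^{-1}+T)$. Hence
\begin{equation}\label{LT}
|L_T|_W=1,\qquad|L_T|_{TV}=\frac2T,\qquad L_{T'}-L_T=(T'-T)L_TL_{T'},\qquad|L_T^2|_W=\frac2{eT}.
\end{equation}
The last identity holds because $(\Ex_1-1)^2$ has tail $(t-1)e^{-t}$. We abbreviate $\bar L_n:=L_{\bar an}$.

\subsection{A linear recursion}

Let $1+\Lambda_n(x)$ be the law of $Z_n$ under $\p_x^\omega$. Let $\rho_n(x)$ be the probability law with density $t\mapsto\p_x^\omega(Z_n>t)$; at $x=0$ this is the equilibrium law of $w_n$. With $s=e^{-\lambda}$, the Laplace transforms of $\Lambda_n$ and $\rho_n$ are $-u_n(\cdot;s)$ and $u_n(\cdot;s)/\lambda$. Set
\[
\Xi_n:=P\Lambda_n,\qquad\kappa_n(x):=\sum_j\widetilde\mu_x(j)(1+\Xi_n(x))^j .
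\]
Then $|\Lambda_n|_W=|\Xi_n|_W=1$ and $|\Xi_n|_{TV}=2Pp_n$. The measure $\kappa_n(x)$ is a probability law with mean $a(x)$, and \eqref{rec} reads
\begin{equation}\label{recm}
\Lambda_{n+1}=\kappa_n\Xi_n,\qquad\rho_{n+1}=\kappa_n\,P\rho_n .
\end{equation}
Summing geometric series, we find
\begin{equation}\label{kappa}
\kappa_n=1+\alpha_n\Xi_n=1+a\,\Xi_n+\beta_n\Xi_n^2,
\end{equation}
where
\[
\alpha_n:=\sum_j\widetilde\mu(j)\sum_{i<j}(1+\Xi_n)^i,\qquad\beta_n:=\sum_j\widetilde\mu(j)\sum_{i<j}(j-1-i)(1+\Xi_n)^i
\]
are positive measures with masses $a$ and $b$.

The central object is the measure of mass zero
\[
\zeta_n:=1+T_n\Lambda_n-\rho_n .
\]
Note that $\zeta_0$ is constant, with $|\zeta_0|_W=1/2$. Comparing Laplace transforms, we get
\begin{equation}\label{stein}
\Lambda_n=L_{T_n}(1-\zeta_n).
\end{equation}
By \eqref{recm} and $T_{n+1}=a+PT_n$,
\[
\zeta_{n+1}-\kappa_nP\zeta_n=1-\kappa_n+a\kappa_n\Xi_n-\kappa_n\Gamma(A_n,\Lambda_n).
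\]
In view of \eqref{kappa}, this is
\begin{equation}\label{linear}
\zeta_{n+1}=\kappa_nP\zeta_n+R_n,\qquad R_n:=(a\alpha_n-\beta_n)\Xi_n^2-\kappa_n\Gamma(A_n,\Lambda_n).
\end{equation}
In particular,
\begin{equation}\label{zetabd}
|\zeta_{n+1}|_W\le P|\zeta_n|_W+|R_n|_W,\qquad|R_n|_W\le CPp_n+|\nabla A_n||\nabla\Lambda_n| .
\end{equation}
We also record that $v_n\le2T_n$ by \eqref{upper}, so that $1/T_n=\O(1/n)$.

\begin{lem}\label{source}
We have $\zeta_n=\O(H_n)$, $\Lambda_n-\bar L_n=\O(n^{-1/4})$, and
\[
R_n=-c_n\bar L_n^2+\oo(h_n^2/n)=\O(h_n^2/n).
\]
\end{lem}

\begin{proof}
Suppose that $R_n=\O(n^{\theta-1})$ for some $\theta>0$. Then $\zeta_n=\O(n^\theta)$ by \eqref{zetabd}. Since $|\kappa_n-1|_{TV}\le2aPp_n$, \eqref{linear} gives $\zeta_{n+1}-P\zeta_n=\O(n^{\theta-1})$. Hence $|\nabla\zeta_n|=\O(n^{\theta-1/2})$ by \eqref{duhamel}. By \eqref{LT}, $|\nabla L_{T_n}|$ is $\O(h_n/n)$ in the norm $|\cdot|_W$ and $\O(h_n/n^2)$ in total variation. So \eqref{stein} and \eqref{zetabd} yield
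\begin{equation}\label{boot}
|\nabla(\Lambda_n-L_{T_n})|=\O(n^{\theta-3/2}),\qquad R_n=\O\big(h_n^2/n+h_nn^{\theta-3/2}\big).
\end{equation}
The trivial bound $|\nabla\Lambda_n|\le2$ allows us to start with $\theta=5/4$. As $h_n\le Cn^{1/4}$, \eqref{boot} then allows $\theta=1$, $3/4$ and $1/2$ in turn. With $\theta=1/2$ it gives $R_n=\O(h_n^2/n)$, and so $\zeta_n=\O(H_n)$. We use \eqref{boot} once more, with $\theta=1/2$ in regime (I) and $\theta=1/4$ otherwise, and get
\begin{equation}\label{gradL}
|\nabla(\Lambda_n-L_{T_n})|=\O(h_nn^{-5/4}).
\end{equation}

Next, $\Lambda_n-L_{T_n}=\O(H_n/n)$ by \eqref{stein}, and $L_{T_n}-\bar L_n=\O(n^{-1/4})$ by \eqref{LT} and Lemma \ref{lemA}. This proves the second claim. The total variations of $\Xi_n$, $L_{T_n}$ and $\bar L_n$ are $\O(1/n)$. Therefore both $\Xi_n^2$ and $L_{T_n(y)}L_{T_n(z)}$ equal $\bar L_n^2+\O(n^{-5/4})$. By \eqref{LT} and \eqref{gradL},
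\[
\Gamma(A_n,\Lambda_n)=\Gamma(A_n,A_n)\bar L_n^2+\O(h_n^2n^{-5/4}).
\]
Finally, $|(1+\Xi_n)^i-1|_{TV}\le2\min(1,iPp_n)$. By dominated convergence, $\alpha_n-a$, $\beta_n-b$ and $\kappa_n-1$ are thus $\oo(1)$ in total variation. Inserting these estimates in \eqref{linear} gives the expansion of $R_n$.
\end{proof}

\subsection{Solving the recursion}

\begin{prop}\label{propzeta}
We have
\[
\zeta_n=-\bar L_n\sum_{k=1}^{n-1}C_{n,k}\bar L_k+\oo(H_n).
\]
\end{prop}

\begin{proof}
Put $x_i:=S_{n-1-i}$, and consider the probability laws $K_k:=\prod_{i=k+1}^{n-1}\kappa_i(x_i)$. Iterating \eqref{linear},
\[
\zeta_n(0)=\Q_0[K_{-1}]\zeta_0+\sum_{k=0}^{n-1}\Q_0[K_kR_k(x_k)].
\]
In this proof, moments of path functionals are taken under $\P\otimes\Q_0$. Under this law, a stationary field evaluated at $x_i$ is distributed as its value at $0$. By Lemma \ref{source},
\begin{equation}\label{zetasum}
\zeta_n(0)=-\sum_{k=1}^{n-1}\Q_0\big[c_k(x_k)K_k\bar L_k^2\big]+\oo(H_n).
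\end{equation}
We claim that, uniformly in $n>k\ge1$,
\begin{equation}\label{clock}
K_k\bar L_k-\bar L_n=\O(k^{-1/4}).
\end{equation}
Since $|\bar L_k|_{TV}=2/(\bar ak)$, the claim lets us replace $K_k\bar L_k^2$ by $\bar L_n\bar L_k$ in \eqref{zetasum}. The cost is $\O(\sum_{k<n}h_k^2k^{-5/4})=\oo(H_n)$, and the proposition follows.

To prove \eqref{clock}, we measure time by the variance accumulated along the path. Let $t_{k+1}:=\bar ak$, and $t_{i+1}:=t_i+a(x_i)$ for $k<i<n$. By Lemma \ref{RWRS}, $t_i-\bar ai=\O(i^{3/4})$. As $t_i\ge\bar a$, this implies $1/t_i=\O(1/i)$. By \eqref{LT}, $L_{t_{i+1}}=(1+a(x_i)L_{t_{i+1}})L_{t_i}$. Hence we have the telescoping sum
\[
K_k\bar L_k-L_{t_n}=\sum_{i=k+1}^{n-1}K_i\,\big(\kappa_i(x_i)-1-a(x_i)L_{t_{i+1}}\big)\,L_{t_i}.
\]
By \eqref{kappa}, the middle factor equals
\[
\big(\beta_i\Xi_i^2+a(\Xi_i-\bar L_i)\big)(x_i)+a(x_i)(\bar L_i-L_{t_{i+1}}),
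\]
which is $\O(i^{-1/4})$ by Lemma \ref{source} and \eqref{LT}. Also $|L_{t_i}|_{TV}=\O(1/i)$. The sum is therefore $\O(k^{-1/4})$. Since $L_{t_n}-\bar L_n=\O(n^{-1/4})$, \eqref{clock} is proved.
\end{proof}

In regimes (II) and (III), the bound $|\bar L_n\bar L_k|_W\le2/(\bar an)$ gives $\zeta_n=\O(h_n^2)+\oo(H_n)=\oo(H_n)$. The sequence $|\zeta_n|_W$ is local by Lemma \ref{locality}. So \eqref{zetabd} and Lemma \ref{almostsure} show that, in these two regimes,
\begin{equation}\label{zetaas}
|\zeta_n|_W=o(H_n),\qquad\P\text{-a.s.}
\end{equation}

\subsection{End of the proof}

All fields are now evaluated at $0$. We have $w_n=1+v_n\Lambda_n$. For any $N>0$, \eqref{stein} and \eqref{LT} give
\begin{equation}\label{master}
w_n-\Ex_N=(v_n-N)L_{T_n}+(T_n-N)NL_NL_{T_n}-v_nL_{T_n}\zeta_n .
\end{equation}
Taking $N=v_n$, we obtain the exact formula
\begin{equation}\label{exact}
\Delta_n=\big|L_{T_n}(D_nL_{v_n}-\zeta_n)\big|_W .
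\end{equation}
In particular, $\Delta_n\le2(|D_n|+|\zeta_n|_W)/T_n=\O(H_n/n)$.

\begin{proof}[Proof of Theorem \ref{thm:Yaglom}-(1)]
Almost surely, $v_n\sim\bar an$ by Theorem \ref{thm:first}, and $T_n\sim\bar an$ by \eqref{Das}. By \eqref{LT}, $|L_{T_n}L_{v_n}|_W\sim2/(e\bar an)$. It remains to insert \eqref{Das} and \eqref{zetaas} in \eqref{exact}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Yaglom}-(3)]
Take $N=\bar an$ in \eqref{master}. Since $1+NL_N=\Ex_N$,
\[
w_n-\Ex_N=-D_nL_{T_n}+(T_n-N)\Ex_NL_{T_n}-v_nL_{T_n}\zeta_n .
\]
The tails of $L_{T_n}$ and $\Ex_NL_{T_n}$ are probability densities. So the first two terms have norms $|D_n|$ and $|T_n-N|$, and the third has norm at most $4|\zeta_n|_W$. If $d\le3$ and $\tau>0$, we get $N\widetilde\Delta_n=|A_n-\bar an|+\O(H_n)$, and Lemma \ref{lemA}-(3) applies. Otherwise, $N\widetilde\Delta_n=|D_n|+o(\log n)$ a.s., by Lemma \ref{lemA}-(3) and \eqref{zetaas}, and \eqref{Das} applies.
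\end{proof}

For regime (I), let $\xi$ be a white noise on $\R$. For $u\in(0,1]$, define
\[
f_u(z):=\operatorname{sgn}(z)\operatorname{erfc}\big(|z|/\sqrt{2u}\big),\qquad\mathcal G(u,x):=\int_\R f_u(y-x)\,\xi(dy),\qquad\chi_u:=(\Ex_1-1)^2\Ex_u .
\]
Let $\mathfrak m(du,dx)$ be the law of $(U,\sqrt{1-U}\,\mathcal N)$, where $U$ is uniform on $(0,1)$ and independent of $\mathcal N$. Set
\begin{equation}\label{defX}
\mathcal X:=\Big|\int\frac{\mathcal G(u,x)^2}u\,\chi_u\;\mathfrak m(du,dx)\Big|_W .
\end{equation}
The integral converges, because $\mathcal G(u,x)$ has variance $C\sqrt u$ and $|\chi_u|_W\le2/e$. It is the convolution of $(\Ex_1-1)^2$ with a positive measure which is a.s.\ non-zero. Its Laplace transform is then positive on $(0,\infty)$, and hence $\mathcal X>0$ a.s.

\begin{lem}\label{invariance}
In regime (I), $n^{-1/2}\big|\sum_{k=1}^{n-1}k^{-1}C_{n,k}\,\chi_{k/n}\big|_W$ converges in law to $\tau^2\mathcal X$.
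\end{lem}

The proof is given in Section \ref{lems}.

\begin{proof}[Proof of Theorem \ref{thm:Yaglom}-(2)]
Both $T_n$ and $v_n$ are $\bar an+\O(n^{3/4})$, and their inverses are $\O(1/n)$. By \eqref{LT}, replacing $L_{T_n}$ and $L_{v_n}$ by $\bar L_n$ in \eqref{exact} costs $\O(n^{-3/4})$. We then insert \eqref{Dexp} and Proposition \ref{propzeta}, and use $\frac1{\bar ak}+\bar L_k=\frac1{\bar ak}\Ex_{\bar ak}$. This gives
\[
\Delta_n=\Big|\bar L_n^2\sum_{k=1}^{n-1}\frac{C_{n,k}}{\bar ak}\,\Ex_{\bar ak}\Big|_W+\oo(n^{-1/2})=\frac1{\bar a^2n}\Big|\sum_{k=1}^{n-1}\frac{C_{n,k}}k\,\chi_{k/n}\Big|_W+\oo(n^{-1/2}),
\]
where the second equality comes from rescaling $[0,\infty)$ by the factor $\bar an$. Lemma \ref{invariance} gives the convergence in law. The moments converge because $\sqrt n\,\Delta_n=\O(1)$.
\end{proof}

\section{Proofs of the technical lemmas}\label{lems}

We use the local central limit theorem \cite[Chapter 2]{LL} in the form
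\begin{equation}\label{LCLT}
r_{2j+1}=0,\qquad r_{2j}\sim2\Big(\frac d{4\pi j}\Big)^{d/2},\qquad\max_y\Q_0(S_j=y)\le C(j+1)^{-d/2}.
\end{equation}

\begin{proof}[Proof of Lemma \ref{smooth}]
Fix $y\sim0$, and let $N_y$ be the number of steps equal to $y$ among the first $j+1$ steps. The steps are exchangeable, so
\[
\Q_y(S_j=w)=2d\,\Q_0(S_1=y,\,S_{j+1}=w)=\Q_0\Big[\frac{2dN_y}{j+1};\,S_{j+1}=w\Big].
\]
It follows that
\[
\sum_w|\Q_y(S_j=w)-\Q_0(S_{j+1}=w)|\le\Q_0\Big[\Big|\frac{2dN_y}{j+1}-1\Big|\Big]\le\sqrt{\frac{2d}{j+1}} .
\]
Minkowski's inequality and stationarity give the first claim. For \eqref{duhamel}, write $X_n=X_0+\sum_{k=1}^nP^{n-k}(X_k-PX_{k-1})$ and use $\sum_{k\le n}(n-k+1)^{-1/2}k^{\theta-1}\le C_\theta n^{\theta-1/2}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemA}]
Let $G_n(y):=\sum_{j<n}\Q_0(S_j=y)$. Then
\[
A_n(0)-\bar an=\sum_yG_n(y)(a(y)-\bar a),\qquad\sum_yG_n(y)^2=V_n .
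\]
Part (1) follows from \eqref{LCLT} and \eqref{hoeff}.

For (2), we use $G_n-PG_n=\delta_0-\Q_0(S_n=\cdot)$ to compute
\begin{align*}
\E[\Gamma(A_n,A_n)]&=\tau^2\sum_y\big(G_n(y)^2-PG_n(y)^2\big)\\
&=\tau^2\Big(2\sum_{j<n}r_j-2\sum_{n\le j<2n}r_j-1+2r_n-r_{2n}\Big).
\end{align*}
By \eqref{LCLT}, $\sum_{j<n}r_j$ is equivalent to $\sqrt{2n/\pi}$ for $d=1$, to $\frac1\pi\log n$ for $d=2$, and to $G$ for $d\ge3$. The last bracket is thus equivalent to $4(\sqrt2-1)\sqrt{n/\pi}$, $\frac2\pi\log n$ and $2G-1$ respectively. As $\E[b-a^2]=\bar b-\bar a^2-\tau^2$, this gives the asymptotics of $\E[c_n]$. For $y,z\sim0$, the difference $A_n(y)-A_n(z)$ is a linear form in the variables $a(w)-\bar a$, with variance at most $Ch_n^2$. It vanishes if $\tau=0$, and is $\O(h_n)$ by \eqref{hoeff} otherwise.

For (3), if $d\le3$ then $\max_yG_n(y)=o(\sqrt{V_n})$, and Lindeberg's theorem applies. The case $\tau=0$ is trivial. If $d\ge4$, then $P^j(a-\bar a)=\O(\sqrt{r_{2j}})=\O(1/j)$. Hence
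\[
\max_{2^i\le n<2^{i+1}}|A_n-\bar an|\le|A_{2^i}-\bar a2^i|+\sum_{2^i\le j<2^{i+1}}|P^j(a-\bar a)|=\O(\sqrt i).
\]
We conclude by Markov's inequality with $q=4$ and the Borel--Cantelli lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{almostsure}]
On the space of environments, $P$ is a Markov operator which is self-adjoint in $L^2(\P)$. For such operators, Stein's maximal theorem \cite{St} states that $X^*:=\sup_{j\ge0}P^j|X|$ satisfies $\|X^*\|_2\le C\|X\|_2$.

For large $i$, set $m=\lceil2^i/i^6\rceil$, $J=2^{i-1}$ and $\varrho=\sqrt m\log m$. Let $W(x)$ be the conditional expectation of $X_m(x)-\E[X_m]$ given $(\mu_y)_{|y-x|_1\le\varrho}$. By locality, $X_m\le\E[X_m]+W+C$. For $2^i\le n<2^{i+1}$, we have $n-m\ge J$, and therefore
\[
X_n\le P^{n-m}X_m+\sum_{k=m}^{n-1}P^{n-1-k}Y_k\le\E[X_m]+C+M_i,\qquad M_i:=(P^JW)^*+\sum_{k=m}^{2^{i+1}}Y_k^* .
\]
The values of $W$ at sites more than $2\varrho$ apart are independent. So, by \eqref{LCLT},
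\[
\|P^JW\|_2^2\le C\varrho^dJ^{-d/2}\|W\|_2^2\le Ci^{-2d}H_m^2 .
\]
In regimes (II) and (III), $h_n^2\le CH_n/\log n$ for $n\ge2$. Hence
\[
\sum_{k=m}^{2^{i+1}}\|Y_k\|_2\le Ch_{2^i}^2\log i\le CH_{2^i}\frac{\log i}i .
\]
Thus $\sum_i\|M_i\|_2^2/H_{2^i}^2<\infty$, and $M_i=o(H_{2^i})$ a.s. Since $H_m\sim H_{2^i}\sim H_{2^{i+1}}\to\infty$, the lemma follows.
\end{proof}

\begin{lem}\label{locality}
Under Assumption \ref{A2}, the sequences $(D_n)$ and $(|\zeta_n|_W)$ are local.
\end{lem}

\begin{proof}
Take two environments which agree on $\mathcal B=\{|y|_1\le\sqrt n\log n\}$, and mark the quantities of the second one with a prime. For probability laws, $|\nu^j-\nu'^j|_W\le j|\nu-\nu'|_W$. Since $1+\Lambda_{k+1}=\sum_j\mu(j)(1+\Xi_k)^j$, and by \eqref{recm}, we have on $\mathcal B$
\begin{align*}
|\Lambda_{k+1}-\Lambda'_{k+1}|_W&\le P|\Lambda_k-\Lambda_k'|_W,\\
|\rho_{k+1}-\rho'_{k+1}|_W&\le P|\rho_k-\rho_k'|_W+aP|\Lambda_k-\Lambda_k'|_W .
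\end{align*}
Let $M\ge1$ be a deterministic bound for $a$. For $k\le n$, set
\[
\vartheta_k:=|\rho_k-\rho_k'|_W+M(n+1-k)|\Lambda_k-\Lambda_k'|_W .
\]
Then $\vartheta_0=0$, and $\vartheta_{k+1}\le P\vartheta_k$ on $\mathcal B$. By \eqref{recm}, $\rho_k$ has mean $A_k+\frac12$, so $\vartheta_k\le Cn$ everywhere. Stopping the walk when it leaves $\mathcal B$, we get
\[
\vartheta_n(0)\le Cn\,\Q_0\big(\exists j\le n:S_j\notin\mathcal B\big)\le Cn\,e^{-c(\log n)^2}.
\]
Now $|A_n-A_n'|\le|\rho_n-\rho_n'|_W$ and $|p_n-p_n'|\le|\Lambda_n-\Lambda_n'|_W$, while $v_n,v_n',T_n,T_n'\le Cn$. Hence $D_n(0)$ and $|\zeta_n(0)|_W$ change by at most $Cn^2\vartheta_n(0)$, which is bounded.
\end{proof}

\begin{proof}[Proof of Lemma \ref{invariance}]
In dimension one, $\Gamma(A_k,A_k)=g_k^2$, where $g_k(x):=\frac12(A_k(x+1)-A_k(x-1))$. For $z\ge1$, the reflection principle shows that the walk first hits $z$ at time $j+1$ with probability $\frac12(\Q_0(S_j=z-1)-\Q_0(S_j=z+1))$. Therefore
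\[
g_k(x)=\sum_{z\in\Z}\operatorname{sgn}(z)\,\Q_0\Big(\max_{j\le k}S_j\ge|z|\Big)\,(a(x+z)-\bar a).
\]
Set $\mathcal G_n(u,x):=n^{-1/4}g_{\lfloor un\rfloor}(\lfloor x\sqrt n\rfloor)$. We can write
\[
\mathcal G_n(u,x)=n^{-1/4}\sum_{y\in\Z}F_n(u,x;y/\sqrt n)\,(a(y)-\bar a),
\]
where $F_n(u,x;\cdot)$ is bounded by $1$ and constant on the intervals $[y/\sqrt n,(y+1)/\sqrt n)$. By Donsker's theorem and the Gaussian tail bound for the maximum of the walk, $F_n(u_n,x_n;\cdot)\to f_u(\cdot-x)$ in $L^2(\R)$ whenever $(u_n,x_n)\to(u,x)$ with $u>0$. This has two consequences.
\begin{itemize}
\item By Lindeberg's theorem, the finite-dimensional laws of $\mathcal G_n$ converge to those of $\tau\mathcal G$.
\item On a compact subset of $(0,1]\times\R$, the supremum of $\|\mathcal G_n(u,x)-\mathcal G_n(u',x')\|_2$ over pairs at distance at most $\delta$ tends to $0$, as $n\to\infty$ and then $\delta\to0$.
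\end{itemize}
Moreover, $\E[\mathcal G_n(u,x)^2]\le C\sqrt u$ by Lemma \ref{lemA}.

The term $b-a^2$ in $c_k$ contributes at most $Cn^{-1/2}\log n$ to the quantity in the lemma. The rest is the norm of
\[
\int\frac{\mathcal G_n(u,x)^2}u\,\chi_u\;\mathfrak m_n(du,dx),\qquad\mathfrak m_n:=\frac1n\sum_{k=1}^{n-1}\delta_{k/n}\otimes\Q_0\Big(\frac{S_{n-1-k}}{\sqrt n}\in\cdot\Big).
\]
The measures $\mathfrak m_n$ converge weakly to $\mathfrak m$, and $u\mapsto\chi_u$ is bounded and Lipschitz for $|\cdot|_W$. Consider the rectangle $[\varepsilon,1]\times[-1/\varepsilon,1/\varepsilon]$. The part of the integral outside it has mean norm tending to $0$ with $\varepsilon$, uniformly in $n$. Cut the rectangle into cells of diameter at most $\delta$, and replace the integrand on each cell by its value at a fixed point of that cell. By the second consequence above, the mean norm of the error tends to $0$, as $n\to\infty$ and then $\delta\to0$. The same two approximations hold for the integral in \eqref{defX}. The resulting finite sums converge in law by the first consequence, and the lemma is proved.
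\end{proof}

\end{document}
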